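\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\yh}{\widehat{y}}
\newcommand{\vh}{\widehat{v}}
\newcommand{\fh}{\widehat{F}}
\newcommand{\xh}{\widehat{\Xi}}
\newcommand{\rh}{\widehat{r}}
\newcommand{\ub}{\bar u}
\newcommand{\xb}{\bar\Xi}
\newcommand{\rb}{\bar r}
\newcommand{\Tb}{\bar T}
\newcommand{\Lb}{\bar\Lambda}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
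\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal rates for stress relaxation]{Optimal rates for stress relaxation to polyconvex elastodynamics with singular energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-relaxation limit of Tzavaras' stress relaxation model with polyconvex entropy. Its relative energy with respect to a smooth solution of elastodynamics was known to be $O(\eps)$ for smooth solutions, equilibrium data and potentials of quadratic growth in the minors. We prove the bound $O(\eps^2)$ and show that it is attained whenever the limiting strain varies in time. The estimate holds for dissipative weak solutions, allows a large initial layer, and covers energies that blow up as $\det F\to0^+$. The entropy need not be convex in the extended variables. When the instantaneous energy grows faster than the equilibrium energy, one further term in the data appears, and convergence can fail without it. As an application we treat pressure relaxation for polytropic gases.
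\end{abstract}

\maketitle

\section{Introduction}

The motion $y(x,t)$ of a hyperelastic body of unit reference density obeys
\begin{equation}\label{elas}
\del_t^2y=\dv DW_E(\nabla y).
\end{equation}
We write $v=\del_ty$ and $F=\nabla y$. A realistic stored energy is frame indifferent and becomes infinite as $\det F\to0^+$. Both requirements are compatible with polyconvexity \cite{Bal77}, that is, with $W_E=\sigma_E\circ\Phi$ where $\sigma_E$ is convex and $\Xi=\Phi(F)$ is a list of minors of $F$. Treating the minors as new unknowns turns \eqref{elas} into a system with a convex entropy \cite{Qin98,DST01}.

Tzavaras \cite{Tza14} built on this structure the stress relaxation model
\begin{equation}\label{relax}
\begin{aligned}
\del_t^2y_i&=\del_\alpha\Big(T^A\frac{\del\Phi^A}{\del F_{i\alpha}}(F)\Big),\qquad T=\nabla\sigma_I(\Xi)+\tau,\\
\del_t\tau&=-\frac1\eps\big(\tau+\nabla\Sigma(\Xi)\big),\qquad\qquad\Sigma=\sigma_I-\sigma_E .
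\end{aligned}
\end{equation}
Here $W_I=\sigma_I\circ\Phi$ is the energy of the instantaneous response and $\eps$ is the relaxation time. He assumes that
\begin{equation}\label{old}
\nabla^2\sigma_I\ge\gamma_I\mathbb I>\gamma_v\mathbb I\ge\nabla^2\Sigma>0,\qquad|\nabla^2\sigma_E|+|\nabla^3\sigma_E|\le C,
\end{equation}
and proves \cite[Theorem 4.1]{Tza14} that the relative energy $e_r$ between smooth solutions $y$ of \eqref{relax} and $\yh$ of \eqref{elas} satisfies
\begin{equation}\label{oldest}
\int e_r(x,t)\,dx\le C\Big(\int e_r(x,0)\,dx+\eps\Big).
\end{equation}
This gives an error of order $\sqrt\eps$, while the Chapman--Enskog expansion predicts order $\eps$. It yields convergence only when $\tau$ starts near equilibrium. Moreover, \eqref{old} excludes every energy that blows up as $\det F\to0^+$, and it excludes the gas dynamics model of \cite[Section 5]{Tza14}.

Our aim is to remove these restrictions. We replace \eqref{old} by positivity of $\nabla^2\sigma_E$ and $\nabla^2\Sigma$, together with growth conditions modelled on Ball's bound $|DW(F)F^T|\le C(1+W(F))$ \cite{Bal02}. For every dissipative weak solution of \eqref{relax} we obtain
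\begin{equation}\label{newest}
\int e_r(x,t)\,dx\le C\Big(\int e_r(x,0)\,dx+\lambda\int\Sigma(\Xi_0\,|\,\xh_0)\,dx+\|y_0-\yh_0\|_{L^2}^2+\eps^{1+\beta}\Big).
\end{equation}
Here $\beta\in[0,1]$ is a H\"older exponent of $\nabla\del_t\yh$, so the last term is $\eps^2$ for a smooth limit, and $\Sigma(\cdot\,|\,\cdot)$ is the Taylor remainder of $\Sigma$. The weight is $\lambda=0$ when $W_E$ controls the instantaneous stress, as it does under \eqref{old}, and $\lambda=\eps$ otherwise. The same rate holds for initial stresses far from equilibrium, once an explicit layer is subtracted from $\tau$. The exponent $1+\beta$ is optimal for each $\beta$. The term containing $\lambda$ reflects an obstruction: a thin sheet of negligible energy can be viscous enough to remain rigid and prevent convergence. As in \cite{Tza14}, the estimate concerns solutions that are given; we do not prove their global existence.

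The relative entropy method is due to Dafermos \cite{Daf79} and DiPerna \cite{DiP79}. It was applied to relaxation in \cite{Tza05,LT06,MT14}, and to measure-valued solutions of \eqref{elas} with polynomial growth in \cite{DST12}. In its usual form it absorbs a linear error in the dissipation at a cost $O(\eps)$; see \cite{Mah26} for a recent instance. A squared error $O(\eps^2)$ is known for smooth solutions of relaxation by a wave operator, through a functional containing derivatives of the solution \cite{MT15}. For smooth data, Yong's theory \cite{Yon99} gives existence and first-order convergence, with initial layers, in high Sobolev norms. These arguments need more regularity than finite energy provides.

Our proof uses two known ideas. We compare the solutions at the same point of space rather than at the same particle; for this we use the Eulerian transport of minors \cite{Wag09} and the spatial weak form of the momentum equation, as in \cite{Bal02}. We also correct the comparison state by its layer and its Chapman--Enskog term, as in \cite{Yon99} and, for diffusive limits, \cite{LT13}. The main new step is to insert this correction through a truncated Legendre transform, \eqref{phi} below. The resulting functional is coercive and dissipative at states arbitrarily far from equilibrium, although the entropy is not convex.

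Section \ref{seckin} records the Eulerian form of the kinematic identities. In Section \ref{secrel} we construct the corrected relative energy and compute its evolution. The stability theorem is proved in Section \ref{secstab}, and its optimality in Section \ref{secopt}. Section \ref{secgd} is devoted to gas dynamics.

\section{The transport of minors in Eulerian form}\label{seckin}

Fix a nonempty set $J\subset\{1,\dots,d\}$ and let $\Phi(F)\in\R^n$ list the minors of $F\in\R^{d\times d}$ whose order belongs to $J$. We write $\Xi=(\Xi',w)$, where $w$ stands for the determinant (absent if $d\notin J$) and $\Xi'$ for the other minors. The potentials are defined on $\cO$, which is either $\R^n$ or $\{w>0\}$. Repeated indices are summed.

By the Cauchy--Binet formula there are matrices $\Lambda(L)$, linear in $L\in\R^{d\times d}$ and acting on each order of minors separately, such that
\[
D\Phi(F)[LF]=\Lambda(L)\Phi(F).
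\]
For $d=3$ and $\Xi=(F,\cof F,w)$ one has $\Lambda(L)\Xi=(LF,\,(\tr L\,\mathbb I-L^T)\cof F,\,w\tr L)$. For $a\in\R^d$ put $B_j(a)=a_j\mathbb I-\Lambda(a\otimes e_j)$. This matrix annihilates the determinant component, so
\begin{equation}\label{Bbound}
|B_j(a)\Xi|\le C|a|\,|\Xi'|.
\end{equation}

We consider times $t\in[0,t_0]$ and motions for which $y-F_\#x$ is $\mathbb Z^d$-periodic, with $F_\#$ a fixed matrix of positive determinant. An \emph{Eulerian field} is a $C^1$ function of $(y,t)$ with period lattice $F_\#\mathbb Z^d$. Integrals are over $x\in\TT^d$ unless indicated, and Eulerian fields inside them are evaluated at $(y(x,t),t)$. Relations for $\frac d{dt}\int$ are understood in integrated form on $(0,t)$, for almost every $t$.

With $\Phi^A_{i\alpha}=\del\Phi^A/\del F_{i\alpha}$, a smooth motion satisfies $\del_\alpha\Phi^A_{i\alpha}(F)=0$ and $\del_t\Xi^A=\del_\alpha(\Phi^A_{i\alpha}(F)v_i)$. Testing with Eulerian fields $\zeta\in\R^n$ and $\varphi\in\R^d$ gives
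\begin{gather}
\int\del_j\zeta\cdot\Lambda(\varphi\otimes e_j)\Xi+\zeta\cdot\Lambda(\nabla\varphi)\Xi=0,\label{N}\\
\frac d{dt}\int\zeta\cdot\Xi=\int\del_t\zeta\cdot\Xi+\del_j\zeta\cdot B_j(v)\Xi.\label{K}
\end{gather}
By mollification these identities hold for all Lipschitz motions.

Throughout, $\yh$ is a solution of \eqref{elas} such that, for some $\beta\in[0,1]$,
\begin{equation}\label{ref}
\yh\in C^2,\qquad\det\fh>0,\qquad\sup_t\|\nabla\vh(\cdot,t)\|_{C^{0,\beta}}<\infty .
\end{equation}
For $\beta=0$ the last condition is void. Each $\yh(\cdot,t)$ is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. Define Eulerian fields by $\ub(\yh,t)=\vh$ and $\xb(\yh,t)=\xh$, and set
\[
\Tb=\nabla\sigma_E(\xb),\qquad\Lb=\Lambda(\nabla\ub),\qquad\dot\zeta=\del_t\zeta+\ub\cdot\nabla\zeta .
\]
Then \eqref{elas} becomes
\begin{equation}\label{euler}
\dot{\xb}=\Lb\xb,\qquad a\cdot\dot{\ub}=\del_j\Tb\cdot\Lambda(a\otimes e_j)\xb\quad\text{for all }a\in\R^d .
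\end{equation}
For a second motion $y$ we put $V=v-\ub(y,t)$. Along its particles a field $\zeta$ has time derivative $\dot\zeta+V\cdot\nabla\zeta$. Combining \eqref{K} with \eqref{N} for $\varphi=\ub$ yields
\begin{equation}\label{KK}
\frac d{dt}\int\zeta\cdot\Xi=\int\dot\zeta\cdot\Xi+\zeta\cdot\Lb\Xi+\del_j\zeta\cdot B_j(V)\Xi .
\end{equation}

\section{The relaxation model and a corrected relative energy}\label{secrel}

\subsection{Hypotheses and entropy}
Let $\Gamma(\Xi)=1+|\Xi|+|\sigma_E(\Xi)|$. We assume:
\begin{itemize}
\item[(H$_1$)] $\sigma_E,\Sigma\in C^3(\cO)$ have positive definite Hessians, $\sigma_E\to\infty$ at each point of $\del\cO$, and $\cT=-\nabla\Sigma(\cO)$ is convex.
\item[(H$_2$)] $|\Xi'|^2+|DW_E(F)F^T|\le C\,\Gamma(\Xi)$ whenever $\Xi=\Phi(F)\in\cO$.
\end{itemize}
We also assume one of the following two conditions, and define $\lambda$ accordingly.
\begin{itemize}
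\item[(H$_{3a}$)] $|DW_I(F)F^T|\le C\,\Gamma(\Xi)$ whenever $\Xi=\Phi(F)\in\cO$. In this case $\lambda=0$.
\item[(H$_{3b}$)] $\Sigma\ge1$ and $\nabla\Sigma\otimes\nabla\Sigma\le C\,\Sigma\,\nabla^2\Sigma$ on $\cO$, and
\[
\nabla^2\Sigma(\Xi)\,\Lambda(L)\Xi\cdot\Lambda(L)\Xi\le C|L|^2(\Gamma+\Sigma)(\Xi)\quad\text{whenever }\Xi=\Phi(F)\in\cO .
\]
In this case $\lambda=\eps$.
\end{itemize}
If a differentiable, strictly convex function on $\cO$ tends to infinity at each point of $\del\cO$, then the range of its gradient is open and convex \cite[Theorem 26.5]{Roc70}. Thus $\nabla\sigma_E(\cO)$ is open and convex, and the condition on $\cT$ is automatic if $\cO=\R^n$ or if $\Sigma$ blows up at $\del\cO$.

For $\Sigma\in C^3$, \eqref{old} implies (H$_1$), (H$_2$) and (H$_{3a}$). Hypotheses (H$_1$), (H$_2$) and (H$_{3b}$) hold when $\sigma_E$ and $\Sigma-1$ are both of the form
\begin{equation}\label{example}
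c_1(1+|F|^2)^{p/2}+c_2(1+|\cof F|^2)^{q/2}+c_3w^{a}+c_4w^{-b},\qquad p,q\ge2,\ a>1,\ b,c_i>0,
\end{equation}
with no relation between the two sets of exponents. Indeed, each term satisfies the required inequalities, and these pass to sums by the Cauchy--Schwarz inequality. The choices $J=\{1,2,3\}$ and $J=\{1,3\}$ (without the cofactor term) give materials of Mooney--Rivlin and neo-Hookean type.

We write $\sigma(a|b)=\sigma(a)-\sigma(b)-\nabla\sigma(b)\cdot(a-b)$. For $\sigma=\sigma_E$ or $\Sigma$, and $b$ in a compact subset of $\cO$, convexity along rays gives $\sigma(a|b)\ge c\min\{|a-b|,|a-b|^2\}$ for all $a\in\cO$. In particular,
\begin{equation}\label{Gamma}
1+\sigma_E(\Xi|b)\simeq\Gamma(\Xi),
\end{equation}
where $\simeq$ denotes two-sided bounds by constant multiples. The sublevel sets of $\Gamma$ are compact in $\cO$.

For a state $U=(\Xi,\tau)\in\cO\times\cT$, define $Z\in\cO$ and $r\in\R^n$ by
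\[
\nabla\Sigma(Z)=-\tau,\qquad r=\tau+\nabla\Sigma(\Xi).
\]
Then $T=\nabla\sigma_E(\Xi)+r$ and $\eps\del_t\tau=-r$. The function $G(\tau)=-\tau\cdot Z-\Sigma(Z)$ satisfies $\nabla G=-Z$, and for every $Y$,
\begin{equation}\label{three}
\Sigma(Y|Z)=\Sigma(Y)+\tau\cdot Y+G(\tau)=\Sigma(Y|\Xi)+\Sigma(\Xi|Z)+r\cdot(Y-\Xi).
\end{equation}
Consequently the entropy $\Psi=\sigma_I(\Xi)+\Xi\cdot\tau+G(\tau)$, the dissipation and the relative energy of \cite{Tza14} are
\[
\Psi=\sigma_E(\Xi)+\Sigma(\Xi|Z),\qquad D=(\Xi-Z)\cdot r\ge0,\qquad e_r=\tfrac12|v-\vh|^2+\sigma_E(\Xi|\xh)+\Sigma(\Xi|Z).
\]
So $e_r\ge0$ whether or not $\Psi$ is convex. We measure the size of a state, and its distance from a state $U_1$, by
\[
P(U)=\Gamma(\Xi)+\Sigma(\Xi|Z)+\lambda\Sigma(\Xi),\qquad m(U|U_1)=\min\{1,|U-U_1|^2\}\,P(U).
\]
Below, $\eps$ is always small and constants do not depend on it.

\begin{lemma}\label{lemroot}
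Assume {\rm(H$_{3b}$)} and extend $\Sigma$ to $\overline\cO$ by lower semicontinuity. For $Y\in\overline\cO$ with $\Sigma(Y)<\infty$ and $Z\in\cO$,
\begin{gather}
\big(\sqrt{\Sigma(Y)}-\sqrt{\Sigma(Z)}\big)^2\le C\,\Sigma(Y|Z),\label{root}\\
\lambda\Sigma(Y)-\Sigma(Y|Z)\le(\lambda+C\lambda^2)\Sigma(Z)-\tfrac12\Sigma(Y|Z).\label{root2}
\end{gather}
In particular $\lambda\Sigma(Z)\le CP(U)$ and $\lambda\Sigma(\Xi)\le2\lambda\Sigma(Z)+C\Sigma(\Xi|Z)$.
\end{lemma}

\begin{proof}
By (H$_{3b}$), $g=\Sigma^{1/s}$ is convex for some $s>1$. Hence
\[
\Sigma(Y|Z)\ge g(Y)^s-g(Z)^s-s\,g(Z)^{s-1}\big(g(Y)-g(Z)\big)\ge c\big(g(Y)^{s/2}-g(Z)^{s/2}\big)^2 .
\]
The last step is the elementary inequality $z^s-1-s(z-1)\ge c(z^{s/2}-1)^2$ for $z\ge0$. Boundary points $Y$ are reached along segments. From \eqref{root} we get $\Sigma(Y)-\Sigma(Z)\le C\sqrt{\Sigma(Z)\Sigma(Y|Z)}+C\Sigma(Y|Z)$, and Young's inequality gives \eqref{root2}.
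\end{proof}

The next lemma bounds the non-equilibrium part of the Kirchhoff stress.

\begin{lemma}\label{lemstress}
Fix $\ell>0$. If $|L|\le\ell$, $\Xi=\Phi(F)\in\cO$ and $\tau\in\cT$, then
\[
|\nabla\sigma_E(\Xi)\cdot\Lambda(L)\Xi|\le C\,\Gamma(\Xi),\qquad|r\cdot\Lambda(L)\Xi|\le\frac1\eps\Sigma(\Xi|Z)+CP(U).
\]
\end{lemma}

\begin{proof}
The first bound is (H$_2$), since $\nabla\sigma_E(\Xi)\cdot\Lambda(L)\Xi=DW_E(F)F^T:L$. Let $E=e_i\otimes e_j$ and $|s|\le\frac12$. Minors are affine along rank-one lines, so
\[
\Xi_s:=\Phi\big((\mathbb I+sE)F\big)=\Xi+s\Lambda(E)\Xi\in\cO,\qquad\frac{d\Xi_s}{ds}=\frac{\Lambda(E)\Xi_s}{1+s\tr E}.
\]
By (H$_2$) and Gronwall's inequality, $\Gamma(\Xi_s)\le C\Gamma(\Xi)$.

Under (H$_{3a}$) it follows that $|\frac d{ds}\Sigma(\Xi_s)|\le C\Gamma(\Xi)$, so $\Sigma(\Xi_s|\Xi)\le C|s|\Gamma(\Xi)$. Under (H$_{3b}$) the first two derivatives of $\Sigma(\Xi_s)$ are bounded by $C(\Gamma+\Sigma)(\Xi_s)$. Another use of Gronwall's inequality gives $\Sigma(\Xi_s|\Xi)\le Cs^2(\Gamma+\Sigma)(\Xi)$.

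Take $\delta=d^2\ell\eps$. In both cases $\Sigma(\Xi_{\pm\delta}|\Xi)\le C\delta P(U)$. Using \eqref{three} with $Y=\Xi_{\pm\delta}$ and $\Sigma(Y|Z)\ge0$, we obtain
\[
|r\cdot\Lambda(E)\Xi|\le\delta^{-1}\Sigma(\Xi|Z)+CP(U).
\]
Now sum over the entries of $L$.
\end{proof}

\begin{definition}\label{defsol}
Let the data $(y_0,v_0,\tau_0)$ satisfy $\int|y_0-F_\#x|^2+|v_0|^2+P(U_0)<\infty$, where $U_0=(\Phi(\nabla y_0),\tau_0)$. A \emph{dissipative solution} of \eqref{relax} is a pair $(y,\tau)$ with the following properties.
\begin{itemize}
\item[(i)] $y-F_\#x\in W^{1,\infty}(0,t_0;L^2)\cap L^1(0,t_0;W^{1,1})$ and $y(0)=y_0$. Also $\Xi=\Phi(\nabla y)\in\cO$ a.e., and $P(U)\in L^\infty(0,t_0;L^1)$.
\item[(ii)] For a.e.\ $x$, $\tau(x,\cdot)$ is an absolutely continuous, $\cT$-valued solution of $\eps\del_t\tau=-r$ starting at $\tau_0(x)$.
\item[(iii)] For all Eulerian fields, \eqref{N} and \eqref{K} hold, and
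\begin{equation}\label{M}
\frac d{dt}\int\varphi\cdot v=\int(\del_t\varphi+v\cdot\nabla\varphi)\cdot v-T\cdot\Lambda(\nabla\varphi)\Xi .
\end{equation}
\item[(iv)] $\displaystyle\frac d{dt}\int\Big(\frac12|v|^2+\Psi\Big)+\frac1\eps\int D\le0$.
\end{itemize}
\end{definition}

The integrals in (iii) are finite by \eqref{Bbound}, (H$_2$) and Lemma \ref{lemstress}. Classical solutions with $\tau_0\in\cT$ are dissipative. So are entropy weak solutions with Lipschitz $y$ and with $U$ in a compact subset of $\cO\times\cT$; these may contain shocks.

\subsection{The corrector}
Fix a profile $\tau_*\in C^1(\TT^d;\cT)$ whose associated stress satisfies
\begin{equation}\label{layer}
T_*:=\nabla\sigma_I(\xh_0)+\tau_*\in\nabla\sigma_E(\cO)\quad\text{on }\TT^d .
\end{equation}
The equilibrium choice $\tau_*=-\nabla\Sigma(\xh_0)$ always qualifies. For the materials \eqref{example} both gradient maps are onto $\R^n$, so every $C^1$ profile qualifies. Put
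\[
r_*=\tau_*+\nabla\Sigma(\xh_0),\qquad U^\circ=\big(\xh,\,-\nabla\Sigma(\xh)+e^{-t/\eps}r_*\big),\qquad\omega(t)=\eps+e^{-t/\eps}.
\]
The theorem will compare $U$ with $U^\circ$. Its proof uses a slightly better approximation.

Let $f=\del_t\nabla\Sigma(\xh)$, and let $f_\eps$ be its mollification in $x$ at scale $\sqrt\eps$. By \eqref{ref}, $|f-f_\eps|\le C\eps^{\beta/2}$ and $|\nabla f_\eps|\le C\eps^{(\beta-1)/2}$. Solve
\[
\del_t\rh=-\rh/\eps+f_\eps,\qquad\rh(\cdot,0)=r_*,
\]
and define $\rb(\yh,t)=\rh$. Then $|\rh-e^{-t/\eps}r_*|\le C\eps$, and
\begin{equation}\label{corr}
\begin{gathered}
\dot{\rb}=-\rb/\eps+\nabla^2\Sigma(\xb)\Lb\xb+O(\eps^{\beta/2}),\\
|\rb|+\eps|\dot{\rb}|\le C\omega,\qquad|\nabla\rb|\le C\big(e^{-t/\eps}+\eps^{(1+\beta)/2}\big).
\end{gathered}
\end{equation}

Set $\bar\tau=\rb-\nabla\Sigma(\xb)$ and $\bar U=(\xb,\bar\tau)$. Since $te^{-t/\eps}\le\eps$, the value $\bar\tau(\yh,t)$ is within $O(\eps)$ of
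\[
-(1-e^{-t/\eps})\nabla\Sigma(\xh)+e^{-t/\eps}\tau_* .
\]
Likewise $(\Tb+\rb)(\yh,t)$ is within $O(\eps)$ of $(1-e^{-t/\eps})\nabla\sigma_E(\xh)+e^{-t/\eps}T_*$. By convexity, $\bar\tau$ and $\Tb+\rb$ therefore stay in fixed compact subsets of $\cT$ and $\nabla\sigma_E(\cO)$, respectively. The same argument keeps $U^\circ$ in a fixed compact subset of $\cO\times\cT$.

\subsection{The corrected relative energy}
Given a compact set $K\subset\cO$ and a constant $M>0$, define $\phi=\max\{\phi_1,\phi_2\}$, where
\begin{equation}\label{phi}
\phi_1=\max_{Y\in K}\big\{\rb\cdot Y-\Sigma(Y|Z)\big\},\qquad
\phi_2=\max_{Y\in\overline\cO}\big\{\lambda\Sigma(Y)-\Sigma(Y|Z)\big\}-M\omega,
\end{equation}
and put
\begin{equation}\label{H}
H=\tfrac12|V|^2+\sigma_E(\Xi|\xb)+\Sigma(\Xi|Z)-\rb\cdot\Xi+\phi .
\end{equation}
Near $\bar U$ this is the relative energy with $\tau$ replaced by $\tau-\rb$. Far from $\bar U$, the second branch can switch off that shift and supplies the weight $\lambda\Sigma$.

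If $\lambda=0$, then $\phi_2=-M\omega$, attained at $Y=Z$. If $\lambda=\eps$, the function being maximized in $\phi_2$ is upper semicontinuous, and by \eqref{root2} it tends to $-\infty$ as $|Y|\to\infty$. So the maximum is attained. In both cases
\begin{equation}\label{phi2}
\lambda\Sigma(Z)\le\phi_2+M\omega\le2\lambda\Sigma(Z).
\end{equation}
By a \emph{maximizer} we mean a point $Y$ realizing the maximum in a branch that equals $\phi$.

\begin{lemma}\label{lemH}
There are $\eta\in(0,1)$, $M$ and $K$, independent of $\eps$, with the following properties.
\begin{itemize}
\item[(i)] If $|U-\bar U|\le\eta$, then $\phi_1>\phi_2$, and the maximizer satisfies $\nabla\Sigma(Y)=\rb-\tau$ and $|Y-\xb|\le C|\tau-\bar\tau|$.
\item[(ii)] At every state, every maximizer satisfies $\Sigma(Y|Z)\le C\omega P(U)$.
\item[(iii)] $H\simeq|V|^2+m(U|\bar U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta$ so small that the closed $2\eta$-neighbourhoods of the values of $\xb$, $\bar\tau$ and $\nabla\Sigma(\xb)$ lie in fixed compact subsets of $\cO$, $\cT$ and $-\cT$. We require $K$ to contain the first of these neighbourhoods and the preimage of the third under $\nabla\Sigma$.

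(i) If $|\tau-\bar\tau|\le\eta$, the equation $\nabla\Sigma(Y)=\rb-\tau=\nabla\Sigma(\xb)+\bar\tau-\tau$ has a solution $Y\in K$ with $|Y-\xb|\le C|\tau-\bar\tau|$. This $Y$ maximizes the strictly concave function $\rb\cdot Y-\Sigma(Y|Z)$ over all of $\cO$. Since $Z$ stays in a compact set,
\[
\phi_1\ge\rb\cdot Z\ge-C\omega,\qquad\phi_2\le(C-M)\omega,
\]
with $C$ independent of $K$ and $M$. Fix $M>2C$.

(ii) If $\phi=\phi_1$, then $\Sigma(Y|Z)=\rb\cdot Y-\phi_1\le\rb\cdot Y-\phi_2\le C\omega$. If $\phi=\phi_2$ and $\lambda=0$, then $Y=Z$. If $\phi=\phi_2$ and $\lambda=\eps$, then \eqref{root2} and \eqref{phi2} give $\Sigma(Y|Z)\le C\lambda^2\Sigma(Z)\le C\eps P(U)$.

(iii) Write $H=\frac12|V|^2+H_0$ and $H_0=\sigma_E(\Xi|\xb)+N$. If $|U-\bar U|\le\eta$, then $N=\Sigma(\Xi|Y)$ by (i), so $H_0\le C|U-\bar U|^2$. Otherwise $H_0\le CP\le C\eta^{-2}m$, by \eqref{Gamma}, \eqref{phi2} and Lemma \ref{lemroot}.

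For the lower bound, write $\Tb+\rb=\nabla\sigma_E(\widetilde\Xi)$, with $\widetilde\Xi$ in a fixed compact subset of $\cO$. Then $\sigma_E(\Xi|\xb)-\rb\cdot\Xi=\sigma_E(\Xi|\widetilde\Xi)+O(1)$. Using $\phi\ge\phi_2$, \eqref{Gamma} and Lemma \ref{lemroot}, we find
\[
H_0\ge c_1P-C_1,
\]
with constants independent of $K$. Enlarge $K$ to contain $\{\Gamma\le2C_1/c_1\}$. If $P\ge2C_1/c_1$, then $H_0\ge\frac12c_1P\ge\frac12c_1m$.

In the remaining case $P$ is bounded and $\Xi\in K$, and it suffices to show that $H_0\ge c\min\{1,|U-\bar U|^2\}$. Let $\xi=r-\rb$. From $\phi\ge\phi_1$ and \eqref{three},
\[
N\ge-\xi\cdot(Y-\Xi)-\Sigma(Y|\Xi)\qquad\text{for all }Y\in K .
\]
The choice $Y=\Xi$ gives $N\ge0$, so $H_0\ge c\min\{1,|\Xi-\xb|^2\}$. If $|\Xi-\xb|\le\eta$, choose instead $Y=\Xi-s\xi/\max\{1,|\xi|\}$ with $s>0$ small and fixed. This gives $N\ge c\min\{1,|\xi|^2\}$. Since then $|\tau-\bar\tau|\le|\xi|+C|\Xi-\xb|$, the claim follows.
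\end{proof}

\subsection{Evolution of the corrected relative energy}
By \eqref{three}, the functions $\phi_1+G(\tau)$ and $\phi_2+G(\tau)+M\omega$ are finite and convex in $\rb-\tau$ and $\tau$, respectively. They are therefore locally Lipschitz, and $\phi$ is absolutely continuous along almost every particle of a dissipative solution.

At a time of differentiability, freeze a maximizer $Y$. The resulting function of time lies below $\phi$ and touches it, so the two derivatives agree. Hence
\begin{equation}\label{dphi}
\del_t\phi=\frac1\eps(Y-Z)\cdot r+b,\qquad
b=\begin{cases}Y\cdot(\dot{\rb}+V\cdot\nabla\rb)&\text{in the first branch},\\-M\omega'&\text{in the second.}\end{cases}
\end{equation}
From \eqref{three} we also have
\begin{equation}\label{diss}
(\Xi-Y)\cdot r\ge\Sigma(\Xi|Z)-\Sigma(Y|Z).
\end{equation}
Thus $(Y-Z)\cdot r\le D+\Sigma(Y|Z)$. By Lemma \ref{lemH}(ii), the positive part of $\del_t\phi$ is integrable in $(x,t)$. Since $|\phi|\le CP$, we may integrate \eqref{dphi} in $t$ and $x$.

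\begin{lemma}\label{lemrel}
Every dissipative solution satisfies $\frac d{dt}\int H\le\int(Q+R)$, where
\begin{align*}
Q={}&-V\cdot(\nabla\ub)V-\del_j\Tb\cdot B_j(V)(\Xi-\xb)\\
&+(\nabla\sigma_E(\Xi)-\Tb)\cdot\Lb\Xi-\nabla^2\sigma_E(\xb)\Lb\xb\cdot(\Xi-\xb),\\
R={}&(r-\rb)\cdot\Lb\Xi-\frac1\eps(\Xi-Y)\cdot r-\dot{\rb}\cdot\Xi-\del_j\rb\cdot B_j(V)\Xi+b .
\end{align*}
\end{lemma}

\begin{proof}
We decompose
\[
H=\big(\tfrac12|v|^2+\Psi\big)+\big(\tfrac12|\ub|^2-\ub\cdot v\big)+\big(\Tb\cdot(\xb-\Xi)-\sigma_E(\xb)\big)-\rb\cdot\Xi+\phi .
\]
By \eqref{M}, \eqref{KK} and the chain rule along particles,
\begin{align*}
\frac d{dt}\int\big(\tfrac12|\ub|^2-\ub\cdot v\big)&=\int T\cdot\Lb\Xi-V\cdot\dot{\ub}-V\cdot(\nabla\ub)V,\\
\frac d{dt}\int\big(\Tb\cdot(\xb-\Xi)-\sigma_E(\xb)\big)&=\int V_j\del_j\Tb\cdot\xb-\dot{\Tb}\cdot(\Xi-\xb)-\Tb\cdot\Lb\Xi-\del_j\Tb\cdot B_j(V)\Xi,\\
-\frac d{dt}\int\rb\cdot\Xi&=-\int\Big(\dot{\rb}\cdot\Xi+\rb\cdot\Lb\Xi+\del_j\rb\cdot B_j(V)\Xi\Big).
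\end{align*}
By \eqref{euler}, $V_j\del_j\Tb\cdot\xb-V\cdot\dot{\ub}=\del_j\Tb\cdot B_j(V)\xb$ and $\dot{\Tb}=\nabla^2\sigma_E(\xb)\Lb\xb$. Add the three identities, the energy inequality and \eqref{dphi}, and use $T=\nabla\sigma_E(\Xi)+r$.
\end{proof}

\section{Stability theorem}\label{secstab}

The distance between a dissipative solution and the limit is
\[
\cE(t)=\int|y-\yh|^2+|v-\vh|^2+m(U|U^\circ)\,dx,
\]
with both motions evaluated at the same particle $x$.

\begin{theorem}\label{main}
Assume {\rm(H$_1$)}, {\rm(H$_2$)}, and either {\rm(H$_{3a}$)} or {\rm(H$_{3b}$)}. Let $\yh$ be a solution of \eqref{elas} satisfying \eqref{ref}, and let $\tau_*\in C^1(\TT^d;\cT)$ satisfy \eqref{layer}. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, every dissipative solution of \eqref{relax} satisfies
\begin{equation}\label{mainest}
\cE(t)\le C\big(\cE(0)+\eps^{1+\beta}\big)\qquad\text{for a.e. }t\in(0,t_0).
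\end{equation}
The constants depend only on the potentials, $t_0$, $\tau_*$, the ranges of $\xh$ and $T_*$, and the bounds in \eqref{ref}. In particular, the relative energy $e_r$ satisfies \eqref{newest}.
\end{theorem}

\begin{proof}
We estimate $Q+R$ pointwise in two regions.

\emph{States with $|U-\bar U|\le\eta$.} Taylor's formula gives $|Q|\le C(|V|^2+|\Xi-\xb|^2)$. By Lemma \ref{lemH}(i) we are in the first branch, and
\[
\xi=r-\rb=\nabla\Sigma(\Xi)-\nabla\Sigma(Y).
\]
Inserting the equation for $\dot{\rb}$ from \eqref{corr}, we obtain
\[
R\le-\frac1\eps(\Xi-Y)\cdot\xi+\Big[\xi\cdot\Lb\Xi-(\Xi-Y)\cdot\nabla^2\Sigma(\xb)\Lb\xb\Big]+C\eps^{\beta/2}|\Xi-Y|+C|\nabla\rb||V| .
\]
The linear terms in the bracket cancel, so the bracket is $O(|\Xi-\xb|^2+|Y-\xb|^2)=O(|U-\bar U|^2)$. This cancellation is the source of the improved rate. Since $(\Xi-Y)\cdot\xi\ge c|\Xi-Y|^2$, the first and third terms add up to at most $C\eps^{1+\beta}$. Finally, \eqref{corr} gives
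\[
|\nabla\rb||V|\le C\frac\omega\eps|V|^2+C\eps e^{-t/\eps}+C\eps^{1+\beta}.
\]

\emph{States with $|U-\bar U|>\eta$.} Here $1\le P\le\eta^{-2}m(U|\bar U)$. By \eqref{Bbound} and (H$_2$) we have $|B_j(V)\Xi|\le C(|V|^2+P)$. Together with Lemma \ref{lemstress}, this gives $|Q|\le C(|V|^2+P)$. By Lemma \ref{lemstress}, \eqref{diss} and Lemma \ref{lemH}(ii),
\[
r\cdot\Lb\Xi-\frac1\eps(\Xi-Y)\cdot r\le CP+\frac1\eps\Sigma(Y|Z)\le C\frac\omega\eps P .
\]
The other terms of $R$ are bounded by $C\frac\omega\eps(|V|^2+P)$. This follows from \eqref{corr}, from $|\omega'|\le\omega/\eps$, and from $Y\in K$ in the first branch.

By Lemma \ref{lemH}(iii), in both regions
\[
Q+R\le C\frac\omega\eps H+C\eps e^{-t/\eps}+C\eps^{1+\beta}.
\]
Since $\int_0^{t_0}\omega/\eps\,dt\le t_0+1$, Lemma \ref{lemrel} and Gronwall's inequality yield
\begin{equation}\label{eulest}
\int H(t)\le C\Big(\int H(0)+\eps^{1+\beta}\Big).
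\end{equation}

It remains to return to Lagrangean coordinates. The Eulerian fields are Lipschitz in space uniformly in $\eps$, so
\[
|V-(v-\vh)|\le C|y-\yh|,\qquad|\bar U(y,t)-U^\circ(x,t)|\le C|y-\yh|+C\eps .
\]
For $U_2$ in a compact subset of $\cO\times\cT$ we have $m(U|U_1)\le Cm(U|U_2)+C|U_1-U_2|^2$. Indeed, either $|U-U_2|$ is bounded below or $P(U)$ is bounded above. Hence $\cE$ and $\int(H+|y-\yh|^2)$ bound each other up to constant factors and an additive error $C\eps^2$. Also
\[
\frac d{dt}\|y-\yh\|_{L^2}^2\le C\|y-\yh\|_{L^2}^2+\|V\|_{L^2}^2 .
\]
With \eqref{eulest}, this proves \eqref{mainest}.

To deduce \eqref{newest}, take $r_*=0$. The proof of Lemma \ref{lemH}(iii), with $\rb$, $\phi$ and $\lambda$ replaced by zero, shows that
\[
\sigma_E(\Xi|\xh)+\Sigma(\Xi|Z)\simeq\min\{1,|U-U^\circ|^2\}\big(\Gamma(\Xi)+\Sigma(\Xi|Z)\big).
\]
When $\lambda=\eps$, the extra term in $m(U_0|U_0^\circ)$ is controlled by $\Sigma(\Xi_0)\le C+C\Sigma(\Xi_0|\xh_0)$, which follows from \eqref{root}.
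\end{proof}

\begin{remark}
The setting of \cite[Theorem 4.1]{Tza14} consists of smooth, rapidly decaying solutions on $\R^d$, with no assumption on $\det\fh$. Under \eqref{old}, with smooth potentials, our argument applies there if the comparison fields are evaluated at $x$ instead of $y(x,t)$.

Replace $\Lambda(L)\Xi$ by $D\Phi(F)L$ and $B_j(V)\Xi$ by $-D\Phi(F)(V\otimes e_j)$; both are affine in $\Xi$. The dot becomes $\del_t$, the convective terms disappear, and Lemma \ref{lemstress} uses the line $F+sE$. Take $r_*=0$ and $f_\eps=f$. Lemma \ref{lemrel} is then a pointwise identity up to a divergence, and the only source term is bounded by $C\|\nabla\rh\|_{L^2}\|v-\vh\|_{L^2}\le C\eps\|v-\vh\|_{L^2}$. Thus \eqref{oldest} holds in its original setting with $\eps^2$ in place of $\eps$.
\end{remark}

\section{Optimality}\label{secopt}

\subsection{The rate}
The first-order error is attained by every solution issuing from the data of the limit, unless the limiting strain is constant in time.

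\begin{proposition}
In Theorem \ref{main} let $\beta=1$ and $r_*=0$, and suppose that $\del_t\xh\not\equiv0$. There is a time interval $I$ such that, for small $\eps$, every dissipative solution with data $(\yh_0,\vh_0,-\nabla\Sigma(\xh_0))$ satisfies
\[
c\,\eps\le\|v-\vh\|_{L^1}+\|\Xi-\xh\|_{L^1}\le C\,\cE(t)^{1/2}\le C'\eps\qquad\text{for a.e. }t\in I .
\]
\end{proposition}

\begin{proof}
The upper bounds follow from \eqref{mainest} and $|\Xi-\xh|\le C(m^{1/2}+m)$.

Choose an open set $B\subset\TT^d$, an interval $I$ and a small $\delta>0$ such that $|\nabla\Sigma(\xh)-\nabla\Sigma(\xh_0)|\ge2\delta$ on $B\times I$. By \eqref{mainest}, for a.e.\ $t\in I$ we have $|\tau(x,t)-\tau_0(x)|\ge\delta$ on at least half of $B$. As long as $|\tau-\tau_0|\le\delta$, the point $Z$ stays in a compact subset of $\cO$.

By \eqref{three}, $D\ge(Y-Z)\cdot r-\Sigma(Y|Z)$ for every $Y$. Taking $Y=Z+sr/\max\{1,|r|\}$ with $s$ small gives $|r|\le C(D^{1/2}+D)$. Integrating $\eps\del_t\tau=-r$ up to the first time at which $|\tau-\tau_0|=\delta$, we get
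\[
\eps\delta\le C\int_0^t(D^{1/2}+D)\,ds
\]
on half of $B$. By the Cauchy--Schwarz inequality, $\int_0^t\!\int D\ge c\eps^2$.

The solution $\yh$ conserves energy, and the two initial energies agree. Convexity and the energy inequality therefore give
\[
\int\vh\cdot(v-\vh)+\nabla\sigma_E(\xh)\cdot(\Xi-\xh)\le-\frac1\eps\int_0^t\!\!\int D\le-c\,\eps .\qedhere
\]
\end{proof}

\begin{remark}
The exponent $1+\beta$ is optimal for every $\beta\in[0,1]$. Take $d=1$, $\sigma_E=\Sigma=F^2/2$, $k\in2\pi\mathbb N$ and $\eps=k^{-2}$. The solutions $\yh=x+k^{-2-\beta}\cos k(x+t)$ satisfy \eqref{ref} uniformly in $k$. System \eqref{relax} is linear, and it has the solution
\[
y=x+k^{-2-\beta}\operatorname{Re}e^{ikx+\mu t},\qquad r=k^{-2-\beta}\operatorname{Re}\Big(\frac{ik\eps\mu}{1+\eps\mu}e^{ikx+\mu t}\Big)
\]
whenever $\mu^2+k^2+\mu/(1+\eps\mu)=0$. One root is $\mu=ik-\frac12+O(1/k)$. With $r_*=0$ we find $\cE(0)=O(\eps^{2+\beta})$, whereas $\cE(t)\ge c(t)\eps^{1+\beta}$ for fixed $t>0$ and large $k$.
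\end{remark}

\subsection{The growth of the instantaneous energy}
One might hope that convexity of $\Sigma$ alone gives convergence whenever $\int e_r(0)\to0$. We show that it does not. Let $d\ge2$, let $\Phi$ list all minors, and put $\langle\Xi\rangle=(1+|\Xi|^2)^{1/2}$. Take
\[
\sigma_E=\langle\Xi\rangle^q,\qquad\Sigma=\langle\Xi\rangle^p,\qquad q\ge2,\quad p\ge q+3,\qquad\kappa=\frac1{p-q-2}.
\]
Then (H$_1$), (H$_2$) and (H$_{3b}$) hold on $\cO=\R^n$. Let $\yh$ be the local smooth solution of \eqref{elas} with $\yh_0=x$ and $\vh_0=\sin(2\pi x_2)e_1$; see \cite[Chapter V]{Daf10}.

\begin{proposition}\label{propsheet}
There are smooth data, depending on $\eps$, such that
\[
\int e_r(0)+\|y_0-\yh_0\|_{L^2}^2\le C\eps^2,\qquad\eps\int\Sigma(\Xi_0|\xh_0)\le C\eps^{-9\kappa},
\]
with the following property. No sequence of pairs $(y^\eps,\tau^\eps)$ with these data and $\eps\to0$ that satisfies {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Definition \ref{defsol} has $y^\eps\to\yh$ in $L^2(\TT^d\times(0,t_0))$.
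\end{proposition}

\begin{proof}
Let $A=\eps^{-4\kappa}$ and $h=\eps^{-1-\kappa}A^{2-p}$, so that
\[
hA^q=\eps^{3-\kappa}\le\eps^2,\qquad\eps hA^{p-2}=\eps^{-\kappa},\qquad\eps hA^p=\eps^{-9\kappa}.
\]
Choose $\psi\in C_c^\infty(\R)$ with $\psi'=1$ on $[0,1]$. Take $y_0=x+Ah\,\psi(x_1/h)e_2$, extended periodically, together with $v_0=\vh_0$ and $Z_0=\Xi_0$. Since $|\Xi_0|\le CA$, and $\Xi_0=\xh_0$ outside a set of measure $Ch$, the stated bounds hold. In the sheet $S=\{0<x_1<h\}$ we have $|\Xi_0|\ge A$ and $F_0e_2=e_2$. The energy inequality gives
\begin{equation}\label{sheeten}
\int|F|^2+\Sigma(\Xi|Z)\le C,\qquad\int_0^{t_0}\!\!\int D\le C\eps .
\end{equation}

We show that the strain in $S$ is frozen. With $\varrho=\langle\Xi\rangle+\langle Z\rangle$ one has
\[
D\simeq\Sigma(\Xi|Z)\simeq\varrho^{p-2}|\Xi-Z|^2,\qquad|r|\le C\varrho^{p-2}|\Xi-Z| .
\]
If $\varrho\le4\langle Z\rangle$, then $|r|\le C\langle Z\rangle^{p/2-1}D^{1/2}$. Otherwise $|\Xi-Z|\ge1$ and $|r|\le CD$. Since $\eps\nabla^2\Sigma(Z)\del_tZ=r$, it follows that
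\[
\eps|\del_tZ|\le C\big(A^{1-p/2}D^{1/2}+A^{2-p}D\big)\qquad\text{whenever }|Z|\ge A/2 .
\]
Put $\nu(x)=\eps^{-2}A^{2-p}\int_0^{t_0}D\,dt$. For $x\in S$, the part of the path $Z(x,\cdot)$ outside the ball of radius $A/2$ has length $l\le C(\nu^{1/2}+\nu)$. If the path meets that ball, then $l\ge A/2$. In either case $|Z-Z_0|\le3l$.

Next, if $\max\{|\Xi|,|Z|\}\ge A/2$, then $|\Xi-Z|\le CA^{1-p/2}\Sigma(\Xi|Z)^{1/2}$. Otherwise $|\Xi-Z|\le A\le2|Z-Z_0|$. Therefore
\[
|\Xi-\Xi_0|\le C\big(\nu^{1/2}+\nu+A^{1-p/2}\Sigma(\Xi|Z)^{1/2}\big)\qquad\text{in }S .
\]
By \eqref{sheeten}, $h^{-1}\int_S\nu\le C\eps^\kappa$ and $h^{-1}\int_SA^{2-p}\Sigma(\Xi|Z)\le C\eps^{1+\kappa}$. Consequently
\begin{equation}\label{frozen}
\frac1h\int_S|\del_2y^\eps-e_2|\,dx\le C\eps^{\kappa/2}\qquad\text{for a.e. }t .
\end{equation}

Suppose now that $y^\eps\to\yh$ in $L^2$. The trace inequality $h^{-1}\int_S|g|^2\le C\|g\|_{L^2}\|g\|_{H^1}$ and \eqref{sheeten} imply that $h^{-1}\int_0^{t_0}\!\int_S|y^\eps-\yh|\to0$. Test $\del_2y^\eps-e_2$ against a smooth function of $(x_2,\dots,x_d,t)$, average over $S$, and integrate by parts in $x_2$. By \eqref{frozen} we obtain $\del_2\yh=e_2$ on $\{x_1=0\}$ for all times. This contradicts $\del_2\vh_0\not\equiv0$ there.
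\end{proof}

The proposition does not assert that exact solutions with these data exist on $[0,t_0]$. It says that neither exact solutions nor energy-stable approximations of the momentum equation can converge to $\yh$. In this sense the term containing $\lambda$ in \eqref{newest} cannot be dropped. Taking $p$ large shows that $\lambda=\eps$ cannot be replaced by $\eps^{1+\delta}$ for any $\delta>0$. Taking $p=q+3$ with $q$ large shows that $\Gamma$ cannot be replaced by $\Gamma^{1+\delta}$ in (H$_{3a}$). We do not know whether the bound on $DW_E(F)F^T$ in (H$_2$) can be removed.

\section{Gas dynamics in Eulerian coordinates}\label{secgd}

Take $J=\{d\}$, $w=1/\rho>0$, $\sigma_E'(w)=-p_E(1/w)$ and $\sigma_I'(w)=-p_I(1/w)$. As shown in \cite[Section 5]{Tza14}, the Eulerian form of \eqref{relax} is then
\begin{equation}\label{gas}
\begin{aligned}
\del_t\rho+\dv(\rho u)&=0,\\
\del_t(\rho u)+\dv(\rho u\otimes u)+\nabla\big(p_I(\rho)-\tau\big)&=0,\\
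\del_t(\rho\tau)+\dv(\rho u\tau)&=-\frac\rho\eps\big(\tau-p_I(\rho)+p_E(\rho)\big),
\end{aligned}
\end{equation}
and \eqref{elas} is the isentropic Euler system with pressure $p_E$.

Positive pressure forces $\inf\sigma_I''=0$, because $\sigma_I'$ is increasing and bounded above. So the first condition in \eqref{old} fails for every such gas. By contrast, $\Xi'$ is now absent, and for $C^2$ pressures (H$_1$) and (H$_2$) reduce to
\[
p_I'>p_E'>0,\qquad\lim_{\rho\to\infty}e_E(\rho)=\infty,\qquad|p_E|\le C(1+\rho+\rho|e_E|),
\]
where $e_E(\rho)=\sigma_E(1/\rho)$ is the equilibrium internal energy. We state the outcome for power laws, writing $\Pi(\rho)=\rho e_E(\rho)$.

\begin{corollary}
Let $p_E=a\rho^\gamma$ and $p_I=p_E+b\rho^{\gamma'}$, with $a,b,\gamma'>0$ and $\gamma\ge1$. Let $(\bar\rho,\ub)$ be a periodic Euler flow whose motion $\yh$ satisfies \eqref{ref} with $\beta=1$. Let $\tau_*$ be a $C^1$ profile with $0<\tau_*<p_I(1/\det\fh_0)$. For small $\eps$, every dissipative solution of \eqref{gas} with data $(\yh_0,\vh_0,\tau_*)$, whose motion is a bi-Lipschitz homeomorphism at each time, satisfies
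\[
\int\rho|u-\ub|^2+\Pi(\rho\,|\,\bar\rho)\,dy\le C\eps^2\qquad\text{for a.e. }t\in(0,t_0),
\]
the integral being over a period cell. The constant does not depend on upper or lower bounds for $\rho$.
\end{corollary}

\begin{proof}
Hypotheses (H$_1$) and (H$_2$) hold, with $\cT=(0,\infty)$ and $\sigma_E'(\cO)=(-\infty,0)$. So the assumption on $\tau_*$ says that $\tau_*\in\cT$ and that \eqref{layer} holds. If $\gamma'\le1$, then $|w\Sigma'(w)|=bw^{1-\gamma'}\le C(1+w)$, which gives (H$_{3a}$). If $\gamma'>1$, then $\Sigma=1+bw^{1-\gamma'}/(\gamma'-1)$ satisfies (H$_{3b}$).

For the given data $H(0)=0$. By \eqref{eulest}, Lemma \ref{lemH}(iii) and \eqref{Gamma},
\[
\int|V|^2+\sigma_E(w|\bar w)\,dx\le C\eps^2 .
\]
Now use $dx=\rho\,dy$ and the identity $\rho\,\sigma_E(1/\rho\,|\,1/\bar\rho)=\Pi(\rho\,|\,\bar\rho)$.
\end{proof}

\end{document}
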